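\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}

\begin{document}

\title[Two linear spaces and a triangle]{Unexpected hypersurfaces from two linear spaces and a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbourne, Migliore, Nagel and Teitler \cite{HMNT} classified the triples $(n,d,m)$ for which
a finite subset of $\PP^n$ can admit an unexpected hypersurface of degree $d$ with a general
point of multiplicity $m$. We give a short, self-contained proof of their theorem.
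Existence follows by linear algebra from two examples: a pair of linear spaces when $n\geq3$,
and a set of points on a triangle when $n=2$. Nonexistence is just as elementary, except for
double points in the plane, which we treat in all degrees at once using Bertini's theorem.
\end{abstract}


\keywords{fat points, linear systems, unexpected hypersurfaces, cones, Fermat arrangements}

\subjclass[2020]{14N20 (primary); 14C20, 14N05 (secondary)}

\maketitle

\section{Introduction}

Unexpected plane curves were introduced by Cook, Harbourne, Migliore and Nagel \cite{CHMN},
following an example of Di Gennaro, Ilardi and Vall\`es \cite{DIV}. The paper \cite{HMNT}
extended the notion to all dimensions, degrees and multiplicities, and determined when it occurs.
The purpose of this note is to reprove that classification with as little machinery as possible.

Throughout, the field $\KK$ is algebraically closed and has characteristic $0$, and
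$R=\KK[x_0,\ldots,x_n]$. A closed subset $Y\subset\PP^n$, with radical ideal $I_Y$,
{\em admits an unexpected hypersurface} of degree $d$ and multiplicity $m$ if a general point
$P\in\PP^n$ satisfies
\begin{equation}\label{def}
\dim [I_Y\cap I_P^m]_d>\max\left\{0,\ \dim[I_Y]_d-\binom{m-1+n}{n}\right\}.
\end{equation}

For $n\geq3$, the proof in \cite{HMNT} shows that cones over nondegenerate subvarieties of
codimension two are unexpected. It uses a bound on the genus of space curves, the regularity theorem
of Gruson, Lazarsfeld and Peskine, and an induction on $n$. For $n=2$ it assembles examples
for $m=3$, $m=4$, $m=5$ and $m\geq6$ from \cite{DIV,DMO,CHMN}; all but the first depend on the
splitting types of derivation bundles of line arrangements. The later survey \cite{HMN} outlines
the same route. Multiplicity $2$ in the plane is referred in \cite{HMNT} to \cite{A} and \cite{FGST},
which exclude unexpected cubics. The version of \cite{HMNT} cited here does not spell out
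an argument for $m=2$ and $d\geq4$.

None of these results is needed below. In \S\ref{cones} we obtain every case with $n\geq3$ from two
linear spaces, by evaluating forms at two vectors; no Hilbert function is computed.
In \S\ref{fermat} we obtain every case with $n=2$ from one three-term polynomial, by restricting it
to the coordinate lines. In \S\ref{low} we dispose of low multiplicities, including $m=2$ in every
degree. This is the only place where an outside theorem, that of Bertini, is used.
Some questions are collected in \S\ref{open}.

Together these steps give the following result, which is \cite[Theorem 1.2]{HMNT}.
The proof is completed at the end of \S\ref{low}.

\begin{theorem}\label{mainThm}
Let $n\geq2$ and $d,m\geq1$ be integers. Some finite set $Z\subset\PP^n$ admits an unexpected
hypersurface of degree $d$ and multiplicity $m$ if and only if either
\begin{enumerate}
\item[(i)] $n=2$ and $d>m>2$, or
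\item[(ii)] $n\geq3$ and $d\geq m\geq2$.
\end{enumerate}
\end{theorem}

The configurations we use are not new, and several of the steps have close precedents.
Lemma \ref{raise} and Proposition \ref{planecones} adapt arguments in \cite[\S2]{HMNT}.
Two skew lines are the simplest case of the cone construction of \cite{HMNT}, and Chiantini and
Migliore \cite[\S4]{CM} showed that they account for all unexpected quadric cones of nondegenerate
finite sets in $\PP^3$. The planar sets are dual to Fermat-type arrangements; see
Remark \ref{history} for their history. The dimension count in Proposition \ref{double} is a
classical way of using Bertini's theorem, and a related count appears in \cite[\S4]{CM}.
Our contribution is a direct verification that makes the whole classification independent of
the theory from which these examples came.

\subsection*{Notation}

We write $[I]_d$ for the degree $d$ part of a homogeneous ideal $I$, and $V(F_1,\ldots,F_r)$ for
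a common zero set. A form lies in $I_P^m$ exactly when it has multiplicity at least $m$ at $P$.
In particular $[I_P^m]_d=0$ for $d<m$, and multiplying by a form that is nonzero at $P$ does not affect
membership in $I_P^m$. For $d\geq m$ we consider the natural map
\[
\rho_P\colon [I_Y]_d\longrightarrow [R/I_P^m]_d .
\]
Its kernel is $[I_Y\cap I_P^m]_d$, whose dimension is constant for $P$ in a dense open set by
semicontinuity. Its target has dimension $\binom{m-1+n}{n}$, since in affine coordinates centered at $P$ it is the
space of polynomials of degree less than $m$. Hence \eqref{def} says precisely that
{\em $\rho_P$ is neither injective nor surjective}.

\section{Cones}\label{cones}

We first observe that for each $m$ it suffices to find an example in the least possible degree,
and that this example need not be finite.

\begin{lemma}\label{raise}
Suppose that a closed set $Y\subset\PP^n$ admits an unexpected hypersurface of degree $d$ and
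multiplicity $m$. Then for each $e\geq d$ some finite subset of $\PP^n$ admits one of degree $e$
and multiplicity $m$.
\end{lemma}

\begin{proof}
Choose a finite set $Z\subset Y$ with $\dim[I_Z]_d$ minimal. Adding a point of $Y$ cannot make this
space smaller, so $[I_Z]_d=[I_Y]_d$. This settles $e=d$.

Next let $H=V(L)$ be a hyperplane disjoint from $Z$. Then
\[
[I_{Z\cup H}]_{d+1}=L\cdot[I_Z]_d
\qquad\text{and}\qquad
[I_{Z\cup H}\cap I_P^m]_{d+1}=L\cdot[I_Z\cap I_P^m]_d\quad\text{for }P\notin H.
\]
So neither side of \eqref{def} changes when $(Z,d)$ is replaced by $(Z\cup H,d+1)$.
The lemma follows by induction on $e-d$.
\end{proof}

The next example works because a general point lies on a line that meets both linear spaces,
and a cone with that vertex cannot distinguish the two points of intersection.

\begin{proposition}\label{space}
Let $n\geq3$ and $m\geq2$. Then $Y=V(x_0,x_1)\cup V(x_2,x_3)\subset\PP^n$ admits an unexpected
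hypersurface of degree $m$ and multiplicity $m$.
\end{proposition}

\begin{proof}
Let $P=[a_0:\cdots:a_n]$ with $a_0a_2\neq0$. The nonzero form
\[
(a_0x_1-a_1x_0)^{m-1}(a_2x_3-a_3x_2)
\]
lies in $[I_Y\cap I_P^m]_m$, so $\rho_P$ is not injective.

The vectors $u=(a_0,a_1,0,\ldots,0)$ and $v=(0,0,-a_2,\ldots,-a_n)$ represent points of $Y$,
and $u-v$ represents $P$. Thus a linear form vanishing at $P$ takes the same value at $u$ and at $v$.
The same is then true of every form in $[I_P^m]_m$, since this space is spanned by products of such
linear forms. It is also true of every form in $[I_Y]_m$, since both values are $0$.
It is false for $x_0^m$. Hence $x_0^m\notin[I_Y]_m+[I_P^m]_m$, and $\rho_P$ is not surjective.
\end{proof}

In the plane, cones always behave as expected.

\begin{proposition}\label{planecones}
No finite set $Z\subset\PP^2$ admits an unexpected curve of degree $m$ and multiplicity $m$.
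\end{proposition}

\begin{proof}
Let $s=|Z|$. For general $P$, the $s$ lines joining $P$ to the points of $Z$ are distinct.
The space $[I_P^m]_m$ has dimension $m+1$ and consists of the binary forms of degree $m$ in a basis of $[I_P]_1$.
Such a form vanishes on $Z$ exactly when it is divisible by the equations of the $s$ lines.
If $s>m$, then $\rho_P$ is therefore injective. If $s\leq m$, its kernel has dimension $m+1-s$.
In that case $Z$ imposes $s$ independent conditions on $[I_P^m]_m$, hence also on $[R]_m$, and both sides of
\eqref{def} equal $\binom{m+2}{2}-s-\binom{m+1}{2}=m+1-s$.
\end{proof}

\section{Fermat examples}\label{fermat}

In this section $n=2$ and subscripts are read modulo $3$. We write down a curve with an $m$-fold point
at $P$ whose intersection with the coordinate triangle stays fixed as $P$ moves, and we take
that intersection as $Z$.

\begin{proposition}\label{plane}
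Let $m\geq3$ and $b(s,t)=st\big(s^{m-1}-(-t)^{m-1}\big)$. Then the finite set
\[
Z=\bigcup_{i=0}^{2}V\big(x_i,\ b(x_{i+1},x_{i+2})\big)\subset\PP^2
\]
admits an unexpected curve of degree $m+1$ and multiplicity $m$.
\end{proposition}

\begin{proof}
For $P=[a_0:a_1:a_2]$ put
\begin{equation}\label{curve}
F=x_0(a_1x_2-a_2x_1)^m+x_1(a_2x_0-a_0x_2)^m+x_2(a_0x_1-a_1x_0)^m .
\end{equation}
The three linear forms in parentheses vanish at $P$, so $F\in[I_P^m]_{m+1}$. Setting $x_2=0$ gives
$a_2^m\big(x_0(-x_1)^m+x_1x_0^m\big)=a_2^m\,b(x_0,x_1)$. By cyclic symmetry,
\[
F|_{x_i=0}=a_i^m\,b(x_{i+1},x_{i+2})\qquad\text{for } i=0,1,2.
\]
Thus $F$ is nonzero and vanishes on $Z$, so the left side of \eqref{def} is positive.

The form $b$ has degree $m+1$ and has $m+1$ distinct zeros in $\PP^1$. So any $G\in[I_Z]_{m+1}$ restricts on the
line $x_i=0$ to $c_i\,b(x_{i+1},x_{i+2})$ for some scalar $c_i$. If $c_0=c_1=c_2=0$, then
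$G\in x_0x_1x_2\cdot[R]_{m-2}$. Therefore
\[
\dim[I_Z]_{m+1}\leq 3+\binom m2\leq m+\binom m2=\binom{m+1}{2},
\]
and the right side of \eqref{def} is $0$.
\end{proof}

\begin{remark}\label{history}
The $3m$ points of $Z$ are dual to the linear factors of
$y_0y_1y_2\prod_{i<j}(y_i^{m-1}-y_j^{m-1})$. For $m=3$ this is the $B_3$ arrangement used in \cite{DIV},
and expanding \eqref{curve} gives the quartic of \cite{BMSS} as it is displayed in \cite[\S4]{HMNT}.
For larger $m$, unexpected curves of Fermat-type arrangements were found in \cite{CHMN,DMO},
and they are studied through explicit equations in \cite{Sz} and \cite[\S5]{DIMSS}.
Formula \eqref{curve} is the curve attached to the derivation $\sum_i y_i^m\,\partial/\partial y_i$ by the
correspondence of \cite{FV,CHMN}, which is made explicit by Trok \cite{Tr} and by Malara and
Tutaj-Gasi\'nska \cite{MT}. We claim no priority for the formula. What matters here is that it can be
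checked in one line without that correspondence.
\end{remark}

\section{Low multiplicity}\label{low}

We use Bertini's theorem in the following form \cite[III, Corollary 10.9 and Remark 10.9.2]{H}:
in characteristic $0$, a general member of a nonempty linear system on $\PP^2$ is nonsingular
outside the base locus of the system.

\begin{proposition}\label{double}
No finite set $Z\subset\PP^2$ admits an unexpected curve of multiplicity $2$, in any degree $d\geq2$.
\end{proposition}

\begin{proof}
Put $W=[I_Z]_d$. Suppose first that $I_Z$ contains a nonzero form $G$ of degree $d-1$.
If $G(P)\neq0$, then the $3$-dimensional subspace $G\cdot[R]_1$ of $W$ meets $I_P^2$ only in $0$.
The target of $\rho_P$ has dimension $3$, so $\rho_P$ is surjective.

We may therefore assume that $I_Z$ contains no nonzero form of degree less than $d$. Then every nonzero
$F\in W$ is squarefree, since otherwise its squarefree part would be such a form.
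So each curve in $\PP(W)$ has only finitely many singular points.

Suppose that \eqref{def} holds. Then $W\neq 0$, and on a dense open set $U\subset\PP^2$, which we may take
disjoint from the base locus of $W$, the kernel of $\rho_P$ has a constant dimension $k$ with
$k\geq1$ and $k\geq\dim W-2$. Consider
\[
\Sigma=\{(P,[F])\in U\times\PP(W) : F\text{ is singular at }P\}.
\]
Its fibers over $U$ are projective spaces of dimension $k-1$, so
$\dim\Sigma=k+1\geq\dim\PP(W)$. The projection $\Sigma\to\PP(W)$ has finite fibers, so it is dominant.
Thus a general curve in $\PP(W)$ is singular at a point of $U$, contradicting Bertini's theorem.
\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem \ref{mainThm}]
Existence follows by applying Lemma \ref{raise} to Proposition \ref{plane} in case (i), and to
Proposition \ref{space} in case (ii).

Conversely, suppose that a finite set $Z$ satisfies \eqref{def}. Then $[I_Z\cap I_P^m]_d\neq0$, so
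$d\geq m$ and $[I_Z]_d\neq0$. A nonzero form does not vanish at a general point, so for $m=1$ the map
$\rho_P$ would be onto its $1$-dimensional target. Hence $d\geq m\geq2$. If $n=2$, then also
$d\neq m$ by Proposition \ref{planecones}, and $m\neq2$ by Proposition \ref{double}.
\end{proof}

\section{Open Problems}\label{open}

We close with three questions that the proof above does not address.

\begin{enumerate}
\item For each triple in Theorem \ref{mainThm}, how few points can $Z$ have?
Lemma \ref{raise} makes no attempt to economize.

\item For which triples can the unexpected hypersurface be irreducible?
Those given by Proposition \ref{space}, or by raising the degree in Lemma \ref{raise}, are reducible.

\item What is the list of triples in characteristic $p>0$? We used characteristic $0$ only for
Bertini's theorem and for the distinctness of the zeros of $b$, which holds whenever $p\nmid m-1$.
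The list does change for $p=2$, where unexpected cubics exist \cite{A}.
\end{enumerate}

\end{document}
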